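\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Un}{{\rm U}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\BC}{{\rm BC}}
\newcommand{\Wh}{{\rm Wh}}
\newcommand{\N}{{\rm N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\red}{{\rm red}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{propa}{Proposition A}
\newtheorem*{propb}{Proposition B}
\newtheorem*{propc}{Proposition C}
\theoremstyle{remark}
\newtheorem*{remark}{\sc Remark}
\numberwithin{equation}{section}

\title[Cyclic base change for unitary groups]{Cyclic base change lifting of arbitrary degree\\ for unitary groups in any number of variables}
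\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be a quadratic extension of number fields, and $F'/F$ a cyclic extension which does not contain $E$. For every $N$, and for even as well as odd degree, we establish the lifting of discrete spectrum packets to the quasisplit group $\Un(N,F'E/F')$ from $\Un(N,E/F)$ and from the other twisted endoscopic groups. The lifting satisfies twisted character identities at every place, for tempered and nontempered packets alike. A discrete spectrum packet is a lift if and only if it contains a Galois-invariant discrete spectrum representation. In odd degree, base change is a bijection onto these packets, and over a $p$-adic field it refines to a bijection of individual square-integrable representations satisfying a Shintani identity. Chan and Flicker treated the case of three variables and odd degree.
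\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field, and $E$ a quadratic extension with nontrivial automorphism $\alpha$. Let $G=\Un(N,E/F)$ be the quasisplit unitary group fixed by the involution $\sigma(g)=J\alpha({}^tg^{-1})J^{-1}$ of $\GL(N,E)$, where $J$ is antidiagonal with alternating entries $\pm1$. Let $F'/F$ be cyclic of degree $n$, with Galois group generated by $\beta$. We assume that $E\not\subset F'$, so that $G$ remains a unitary group over $F'$. This is automatic for odd $n$. Put $E'=EF'$ and $G'={\rm R}_{F'/F}G$.

Each ordered decomposition $N=N^++N^-$ gives a $\beta$-twisted endoscopic group
\[
H=\Un(N^+,E/F)\times\Un(N^-,E/F),\qquad e_H:{}^LH\to{}^LG',
\]
described in Section \ref{sec:endo}. For $N^-=0$ we have $H=G$, and $e_H$ is the base-change homomorphism $b_G$.

Chan and Flicker \cite{CF}, building on \cite{F}, established these liftings for $N=3$ and odd $n$, assuming multiplicity one for $\Un(3)$, and determined their image. For general groups, stable cyclic base change was known under Steinberg conditions at auxiliary places (\cite{La}; see also \cite{HL}). Since then Mok \cite{Mok}, following Arthur \cite{Ar}, has classified the discrete spectrum of $\Un(N)$. This supplies the hypothesis of \cite{CF}, and together with \cite{AC} it readily gives a weak lifting for all $N$. It does not give the $\beta$-twisted character identities, which in the tempered case belong to the conjectures of Kaletha \cite{Ka}. Nor does it say whether a packet preserved by $\beta$ has an automorphic member fixed by $\beta$. We settle both points.

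By a packet we mean an Arthur packet, so the quasi-packets of \cite{CF} are included. Following \cite{CF}, a global packet is {\bf discrete spectrum} if some member occurs in the discrete spectrum, and {\bf $\beta$-invariant} if it contains an irreducible discrete spectrum representation $\pi'$ with $\pi'\circ\beta\cong\pi'$. A packet of $H$ {\bf weakly lifts} to one of $G'$ if their Satake parameters correspond under $e_H$ almost everywhere. It {\bf lifts} if the identity \eqref{eq:A} below holds at every place.

\begin{theorem}[Main Global Theorem]\label{thm:main}
Let $N$ and $n$ be arbitrary.

{\rm(i)} Every discrete spectrum packet of every $H$ weakly lifts to a unique packet of $G'$, and it lifts to that packet.

{\rm(ii)} A discrete spectrum packet of $G'$ is the lift of a discrete spectrum packet of some $H$ if and only if it is $\beta$-invariant. In that case it has exactly $2^r$ preimages, counted over all pairs $(N^+,N^-)$, where $r$ is the number of $\beta$-orbits of simple constituents of its parameter.

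{\rm(iii)} If $n$ is odd, $b_G$ gives a bijection from the discrete spectrum packets of $G$ onto the $\beta$-invariant packets of $G'$.
\end{theorem}

\begin{corollary}\label{cor:odd}
For any Galois extension $F'/F$ of odd degree, base change is a bijection from the discrete spectrum packets of $\Un(N,E/F)$ onto the packets of $\Un(N,E'/F')$ which contain a $\Gal(F'/F)$-invariant discrete spectrum representation.
\end{corollary}

\begin{remark}
(i) Part (iii) fails for every even $n$, already for $N=2$; see the end of Section \ref{sec:weak}.

(ii) We use \cite{Mok} and the stable twisted trace formula \cite{MW3}. The results on which these works were conditional are supplied by the preprints \cite{AGIKMS} and \cite{HD}. We make no further hypothesis. The facts about packets that we quote are listed as (B1)--(B8) in Appendix \ref{app:B}.
\end{remark}

\subsection*{Summary of Local Character Identities}
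Let $k$ be a local field of characteristic zero, $l$ a quadratic \'etale $k$-algebra, and $k'$ a cyclic \'etale $k$-algebra of degree $n$. Define $G,G',H$ as above. A parameter $\psi$ has a packet $\Pi_\psi$, whose members $\pi$ carry characters $\la\cdot,\pi\ra$ of a finite group $\cS_\psi$ with a distinguished element $s_\psi$. The packet has a {\bf base member}, which is its generic member in the tempered case. If $A$ intertwines $\pi'$ with $\pi'\circ\beta$, we write $\Theta_{\pi',A}$ for the twisted character $f'\mapsto\tr\pi'(f')A$. For a parameter $\xi$ of $H$, let $D_\xi$ be the twisted transfer to $G'$ of the stable character of $\xi$.

\begin{propa}
Let $\xi$ be an Arthur parameter of $H$, and $\psi'=e_H\circ\xi$. Every $\beta$-invariant $\pi'\in\Pi_{\psi'}$ has an intertwining operator $A_\xi$ of finite order such that
\begin{equation}\label{eq:A}
D_\xi=\sum_{\pi'\in\Pi_{\psi'},\ \pi'\circ\beta\cong\pi'}\la s_{\psi'},\pi'\ra\,\Theta_{\pi',A_\xi}.
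\end{equation}
On the base member, $A_\xi$ is the Whittaker-normalized operator.
\end{propa}

Now let $k$ be $p$-adic, $l$ and $k'$ fields, and $n$ odd. If $\N\delta=\delta\beta(\delta)\cdots\beta^{n-1}(\delta)$ is regular semisimple, it is $G(k')$-conjugate to an element $\mathcal N\delta$ of $G(k)$, which is unique up to $G(k)$-conjugacy (Lemma \ref{lem:norm}).

\begin{propb}
Let $\psi$ be an Arthur parameter of $G$, and $\psi'=b_G\circ\psi$. If $\xi$ is the endoscopic parameter defined by an involution $s$ centralizing $\psi$, then $A_\xi=\la s,\pi'\ra A_\psi$ on each invariant $\pi'\in\Pi_{\psi'}$. For each character $\eta$ of $\cS_\psi$,
\[
\sum_{\pi'}\Theta_{\pi',A_\psi}(\delta)=\sum_\pi\Theta_\pi(\mathcal N\delta),
\]
where the sums are over the invariant $\pi'\in\Pi_{\psi'}$ and the $\pi\in\Pi_\psi$ whose character on $\cS_\psi$ is $\eta$.
\end{propb}

\begin{propc}
There is a bijection $\pi\mapsto\pi'$ from the square-integrable representations of $G(k)$ onto the $\beta$-invariant square-integrable representations of $G(k')$, such that $\Theta_{\pi',A}(\delta)=\Theta_\pi(\mathcal N\delta)$ for a suitable $A$.
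\end{propc}

For even $n$, the conjecture of \cite{Ka} also prescribes how $A_\xi$ varies among the different $\xi$ with the same lift. We do not prove this refinement, and Theorem \ref{thm:main} does not need it.

The local identities come from the trace formula. We use auxiliary places with co-tempered parameters, as in \cite[Chap.\ 7]{Ar}, and the device from \cite{CF} of repeating one local situation at a varying number of places. To find invariant automorphic members, we show that each local packet has a member whose character is given by local root numbers.

\section{Global Case}

\subsection{Definitions and Notations}
The definitions in Sections 2.1--2.3 also apply to local fields, with $E$ and $F'$ \'etale algebras. We write $C_F$ for the id\`ele class group or for $F^\times$. Let $X$ be the group of characters of $C_F/\N C_{F'}$, and put $\chi_E=\chi\circ\N_{E/F}$ for $\chi\in X$. The standard pinning and an additive character $\be$ give a Whittaker datum of $G$. With $\be\circ{\rm Tr}_{F'/F}$ they give a $\beta$-stable one of $G'$.

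Put $\kappa=(-1)^{N-1}$. Let $[d]$ be the $d$-dimensional irreducible representation of ${\rm SL}(2,\CC)$, and let $\tau^*$ denote the conjugate dual of $\tau$. A local parameter of $G$ is an $N$-dimensional representation $\psi$ of $L_E\times{\rm SL}(2,\CC)$, conjugate self-dual of sign $\kappa$, where $L_E$ is the local Langlands group. It is bounded on the Weil group, except that components of global parameters may have exponents in $(-\frac12,\frac12)$. Packets and identities are extended to those by parabolic induction. We call $\psi$ {\bf good} if each irreducible constituent is conjugate self-dual of sign $\kappa$.

A global parameter is a formal sum $\boxplus_i\,\mu_i[d_i]$, with $\mu_i$ unitary cuspidal on general linear groups over $E$. It is {\bf discrete} if the summands are distinct and each $\mu_i$ is conjugate self-dual of sign $\kappa(-1)^{d_i-1}$. A general parameter of $G$ is a sum of summands of this kind and of pairs $\tau\boxplus\tau^*$.

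In both cases $\cS_\psi$ is the component group of the centralizer of $\psi$ modulo $\pm1$. A decomposition $\psi=\psi^+\oplus\psi^-$ into two parameters of sign $\kappa$ defines an involution $s$, equal to $\pm1$ on $\psi^\pm$. These represent all elements of $\cS_\psi$. Through a standard embedding $e:{}^LH\to{}^LG$ we identify parameters of $H$ with such pairs $\xi=(\psi^+,\psi^-)$.

If an invariant $\pi'$ is the Langlands quotient of a generic standard module, its {\bf Whittaker-normalized} operator is the one induced by the operator on the standard module which fixes the Whittaker functional. For every other invariant irreducible $\pi'$ we fix some $A$ with $A^n=1$. The resulting twisted characters are linearly independent, and {\bf coefficients} are taken with respect to them.

\subsection{Endoscopy, $L$-Group Homomorphisms}\label{sec:endo}
We have $\hat G'=\GL(N,\CC)^n$. The dual of $\beta$ is a cyclic shift $\hat\beta$, and $b_G$ is the diagonal embedding. Let $\hat Z'=(\CC^\times)^n$ be the dual of ${\rm R}_{F'/F}\Un(1)$. We need a bounded cocycle $c:W_F\to\hat Z'$ and $y\in\hat Z'$ such that
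\begin{equation}\label{eq:cy}
y_1\cdots y_n=-1,\qquad y\hat\beta\ \text{ commutes with all }\ c(w)\rtimes w.
\end{equation}
Such a $c$ is the parameter of a character $\lambda^1$ of $\Un(1)$ over $F'$. Put $\lambda(z)=\lambda^1(z/\alpha z)$ for $z\in C_{E'}$.

For odd $n$, take $c=1$, $y=(-1,\dots,-1)$, and put $\nu=1$. For even $n$, with $E$ and $F'$ fields, take a unitary character $\nu$ of $C_E$ whose restriction to $C_F$ generates $X$, and put $\lambda=\nu\circ\N_{E'/E}$. This character is trivial on $C_{F'}$ and $\beta$-invariant. So it defines a cocycle $c$ centralized by some $y\hat\beta$. Since $(y\hat\beta)^n$ also centralizes $c$, we have $y_1\cdots y_n=\pm1$. If the product were $1$, then $y\hat\beta$ would be conjugate to $\hat\beta$, and $c$ cohomologous to a diagonal cocycle. Some $\nu\chi_E$ would then be trivial on $C_F$, which is impossible because $\chi_E|_{C_F}=\chi^2$.

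Let $j:\hat Z'\to\hat G'$ embed each coordinate as the center of the block $\GL(N^-,\CC)$. Define
\[
e_H(h\rtimes w)=j(c(w))\,b_G(e(h\rtimes w)).
\]
The image of $e_H$ is the centralizer of $j(y)\hat\beta$ in ${}^LG'$, so this is a twisted endoscopic datum. On parameters it gives
\begin{equation}\label{eq:lift}
(\psi^+,\psi^-)\longmapsto\psi'=\BC(\psi^+)\oplus\lambda\,\BC(\psi^-),
\end{equation}
where $\BC$ is base change from $E$ to $E'$. Two solutions of \eqref{eq:cy} differ by $\hat Z'$-conjugacy and a diagonal cocycle. Thus another choice only relabels the parameters of $H$, by twisting $\psi^-$ with a character.

Over a number field, every elliptic twisted endoscopic datum of $(G',\beta)$ is equivalent to one of these. Indeed $\ker^1(W_F,Z(\hat G'))$ is trivial, so we may assume that the datum centralizes its semisimple element. We may conjugate that element to $(s,1,\dots,1)\hat\beta$, whose centralizer in $\hat G'$ is the connected group ${\rm Cent}(s,\hat G)$. The center of this group has one factor $\CC^\times$ for each eigenvalue $z$ of $s$, and $W_F\smallsetminus W_E$ interchanges the factors for $z$ and $z^{-1}$. Ellipticity forces $s^2=1$. The semisimple element is then conjugate to $j(y)\hat\beta$, and the datum is its full centralizer.

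\subsection{Transfer Factors}
Let $\Delta$ and $\Delta'$ be the Whittaker-normalized transfer factors of $(H,G)$ and $(H,G',\beta)$ (\cite[Sec.\ 5.3]{KS}, with the corrections in \cite{KS2}), without the term $\Delta_{IV}$. We normalize measures as in \cite[Chap.\ 1]{AC}. If $\Theta_\xi$ is the stable character of $\xi$ and $d_H,d_G$ are the Weyl discriminants, the Weyl integration formula gives
\begin{equation}\label{eq:D}
D_\xi(\delta)=\sum_{\gamma_H}\Delta'(\gamma_H,\delta)\,\bigl|d_H(\gamma_H)/d_G(\N\delta)\bigr|^{1/2}\,\Theta_\xi(\gamma_H).
\end{equation}
The sum is over the stable classes in $H$ which are norms of $\delta$. By \cite[IV.3.3, XI.3.1]{MW3}, $D_\xi$ is a finite linear combination of twisted characters.

The next lemma is an easy case of the comparison made by Kottwitz in \cite{Ko2}.

\begin{lemma}\label{lem:factor}
Let $F$ be local, $T\subset G$ a maximal torus, and $\delta\in T(F')$ with $\gamma=\N\delta$ regular. Let $\gamma_H$ be an image of $\gamma$, and $T=T^+\times T^-$ the resulting decomposition. Then
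\[
\Delta'(\gamma_H,\delta)=\lambda^1(\det\delta^-)\,\Delta(\gamma_H,\gamma).
\]
\end{lemma}
\begin{proof}
Compute $\Delta'$ with $T'={\rm R}_{F'/F}T$. Its $\beta$-invariants are $T$, and the norm identifies its coinvariants with $T$. The restricted roots are the roots of $T$ in $G$, all of type $R_1$, and the product of a $\beta$-orbit of roots at $\delta$ is the corresponding root at $\gamma$. Use the same $a$-data and $\chi$-data for both factors. Then the terms $\Delta_{II}$ and the normalizing $\epsilon$-factors agree. The terms $\Delta_I$ agree because $(G')^\beta=G$ as pinned groups, and $j(y)$ has image ${\rm diag}(1,-1)$ in the $\hat\beta$-coinvariants. In $\Delta_{III}$ the invariant of $(\gamma_H,\delta)$ is the class of $(1,\delta)$. So this term is the Langlands pairing of $\delta$ with the cocycle $a_{T'}$ comparing the two $L$-embeddings of the torus. By the definition of $e_H$, this cocycle is $j(c)$ times the diagonal image of the cocycle $a_T$ for $e$. The pairing is therefore $\lambda^1(\det\delta^-)\la\gamma,a_T\ra$.
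\end{proof}

Applied to a rational $\delta$, the lemma shows that over a number field $\prod_v\Delta'_v$ is the canonical global transfer factor, since this holds for $\prod_v\Delta_v$. Locally, put $\psi=\psi^+\oplus\psi^-$. By \eqref{eq:D} and (B1),
\begin{equation}\label{eq:near}
D_\xi(\delta)=\sum_{\pi\in\Pi_\psi}\la s_\psi s,\pi\ra\,\Theta_\pi(\N\delta)
\end{equation}
for $\delta$ as in the lemma, provided that $c=1$, or that $F$ is $p$-adic and $\delta$ is close to $1$.

\subsection{Weak Lifting}\label{sec:weak}
Let $F$ be a number field. A {\bf descent} of $\psi'$ is a parameter $\xi$ of some $H$ satisfying \eqref{eq:lift}.

\begin{proposition}\label{prop:weak}
{\rm(i)} For every parameter $\xi$ of $H$, \eqref{eq:lift} is a $\beta$-invariant parameter of $G'$.

{\rm(ii)} A $\beta$-invariant discrete parameter with $r$ orbits of summands has exactly $2^r$ descents, and they are discrete.

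{\rm(iii)} For odd $n$, $\BC$ is a bijection from the discrete parameters of $G$ to the $\beta$-invariant discrete parameters of $G'$.
\end{proposition}
\begin{proof}
We use (B7) and the factorization of partial Asai $L$-functions
\begin{equation}\label{eq:asai}
L(s,\BC(\mu),{\rm As}^\pm)=\prod_{\chi\in X}L(s,\mu\tilde\chi,{\rm As}^\pm),
\end{equation}
where $\tilde\chi$ is any unitary extension of $\chi$ to $C_E$.

(i) Let $\mu$ be cuspidal and conjugate self-dual. Then $\BC(\mu)$ is the sum of a $\beta$-orbit stable under $*$. Either no constituent is fixed by $*$, or all are. In the second case they have a common sign, and the pole of \eqref{eq:asai} at $s=1$ shows that it is the sign of $\mu$. Twisting by $\lambda$ preserves signs. This proves (i).

(ii) Let $O$ be the sum of an orbit of $t$ conjugate self-dual cuspidal representations of sign $\varepsilon$. Write $O=\BC(\mu_0)$ with $\mu_0$ cuspidal. The left side of \eqref{eq:asai}, for $\mu_0$ and ${\rm As}^\varepsilon$, has a pole of order $t$. Hence
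\[
Y=\{\chi\in X:\ \mu_0\tilde\chi\text{ is conjugate self-dual of sign }\varepsilon\}
\]
has $t$ elements. For $i\in\{0,1\}$, the cuspidal solutions of $\lambda^i\BC(\mu)=O$ are the $\mu=\mu_0\nu^{-i}\chi_E$, each obtained from $t$ characters $\chi$. Such a $\mu$ is conjugate self-dual of sign $\varepsilon$ exactly when $(\nu|_{C_F})^{-i}\chi^2\in Y$. For either parity of $n$, the map $(i,\chi)\mapsto(\nu|_{C_F})^{-i}\chi^2$ is two-to-one onto $X$. So there are exactly two pairs $(i,\mu)$.

A descent which is not discrete has a summand $\tau\boxplus\tau^*$ in $\psi^+$ or $\psi^-$. An orbit would then occur twice in $\psi'$. So a descent is a choice of one of the two pairs for each orbit.

(iii) An involution of an orbit of odd size has a fixed point, so the second case of (i) always holds. Since $\lambda=1$, the two pairs in (ii) have the same $\mu$. Thus $\BC$ matches conjugate self-dual cuspidal representations bijectively with orbits of such, and preserves signs.
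\end{proof}

Suppose that $\psi'$ is discrete and each of its $r$ summands is $\beta$-invariant. The proof shows that its descents are obtained from one of them by applying the following operation to a subset of the summands. For odd $n$, move the summand between $\psi^+$ and $\psi^-$. For even $n$, twist it by $\chi_E$, where $\chi\in X$ has order two. Write $\bar\xi$ for the result of applying the operation to all summands of $\xi$. Then
\begin{equation}\label{eq:bar}
D_{\bar\xi_v}\ \text{ is proportional to }\ D_{\xi_v}\ \text{ at every place } v.
\end{equation}
For odd $n$, this is because the two endoscopic data are equivalent. For even $n$, the twist multiplies $\Theta_\xi(\gamma_H)$ by a character of $\det\gamma_H$ which is trivial on norms from $F'$, and $\det\gamma_H=\N\det\delta$ in \eqref{eq:D}.

As an example, let $n$ be even, $N=2$, $\mu$ a character of sign $-1$, and $\mu'=\BC(\mu)$. The discrete parameter $\mu\boxplus\mu\chi_E$ has the nondiscrete base change $\mu'\boxplus\mu'$. The invariant discrete parameter $\mu'\boxplus\lambda\mu'$ descends only to $\Un(1)\times\Un(1)$.

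\subsection{Global Character Identities}
Let $T_\beta$ be the operator $\varphi\mapsto\varphi\circ\beta$ on automorphic forms, and $R_{\psi'}$ the $\psi'$-part of the discrete spectrum of $G'$.

\begin{lemma}\label{lem:tf}
Let $\psi'$ be discrete and $\beta$-invariant, with $r$ orbits. Let $V$ be a sufficiently large finite set of places, and let $f'=\otimes f'_v$ be the unit of the spherical Hecke algebra outside $V$. Then
\begin{equation}\label{eq:tf}
\tr R_{\psi'}(f')T_\beta=\sum_\xi\iota(\xi)\,\epsilon(\xi)\prod_{v\in V}D_{\xi_v}(f'_v).
\end{equation}
The sum is over the descents of $\psi'$. The constant $\iota(\xi)$ is positive and depends only on $n,N^\pm,r$. The sign $\epsilon(\xi)$ is $1$ if all $d_i=1$.
\end{lemma}
\begin{proof}
Take the part of the stabilized twisted trace formula with the Hecke eigenvalues and infinitesimal character of $\psi'$ (\cite[X.8.1]{MW3}). A representation induced from the discrete spectrum of a proper Levi subgroup has a parameter containing some $\tau\boxplus\tau^*$. By strong multiplicity one for isobaric sums it does not contribute. So the spectral side is the left side of \eqref{eq:tf}. For the same reason, only descents of $\psi'$ contribute to the endoscopic side. They are discrete, and by (B6) each contributes $|\cS_\xi|^{-1}\epsilon_\xi(s_\xi)\prod_vD_{\xi_v}$ times the positive coefficient of its endoscopic datum. That coefficient depends only on the dual groups with their Galois action, since the groups $\ker^1$ are trivial. For odd $n$, we divide the contribution of an equivalence class of data equally between $\xi$ and $\bar\xi$.
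\end{proof}

\section{Local Character Identities}

\subsection{Parabolically Induced Representations}\label{sec:red}
We first reduce Proposition A. If $k'=k_1^m$ with $k_1$ a field, the map $(\delta_i)\mapsto\delta_1\cdots\delta_m$ identifies twisted classes, twisted characters and transfer factors with those for $k_1/k$ (\cite[Chap.\ 1, Sec.\ 5]{AC}; see also the induction of component groups in \cite{Ka}). So we may assume that $k'$ is a field. Three cases are then known.
\begin{itemize}
\item If $k'=k$, the proposition is the ordinary character identity (B1).
\item If $l$ is split, $H$ is a Levi subgroup of $G=\GL(N)$. The proposition is the Shintani identity for unitary representations (B7).
\item If $k=\mathbb R$ and $l\cong k'\cong\CC$, it is the twisted identity in (B1).
\end{itemize}
It remains to treat $p$-adic $k$, with $l$ and $k'$ fields. We allow $l\subset k'$.

Suppose that $\psi^\pm=\psi_0^\pm\oplus\tau^\pm\oplus(\tau^\pm)^*$. Put $\tau'=\BC(\tau^+)\oplus\lambda\BC(\tau^-)$, and let $\pi_{\tau'}$ be the corresponding representation of a general linear group, with its normalized operator. Transfer commutes with parabolic induction. With (B7) this gives
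\begin{equation}\label{eq:ind}
D_\xi=\pi_{\tau'}\rtimes D_{\xi_0},\qquad \xi_0=(\psi_0^+,\psi_0^-).
\end{equation}
We can always choose $\xi_0$ good, meaning that $\psi_0^\pm$ are good.

For a virtual character $\Theta$ of a $p$-adic group, let $\Wh(\Theta)$ be the virtual dimension of its Whittaker coinvariants. For a virtual twisted character, let it be the trace of the intertwining operator on these coinvariants. By Rodier's theorem, $\Wh$ is preserved by parabolic induction. The next lemma rests on a tame case of the twisted Rodier formula (compare \cite{Kon}).

\begin{lemma}\label{lem:tame}
Suppose that $p\nmid2n$ and that $k'$ is an unramified \'etale algebra. If $\xi$ is trivial on the Arthur ${\rm SL}(2)$, then $\Wh(D_\xi)=1$.
\end{lemma}
\begin{proof}
By \eqref{eq:near} and (B3), there is a virtual character $\Theta$ of $G(k)$ with $\Wh(\Theta)=1$, such that $D_\xi(\delta)=\Theta(\delta^n)$ for regular $\delta\in G(k)$ near $1$.

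In \cite[Chap.\ I]{MW1}, a suitable lattice in ${\rm Lie}\,G(k)$ defines compact open pro-$p$ subgroups $K_i$ with characters $\chi_i$. They are conjugate into arbitrarily small neighborhoods of $1$. For a given irreducible representation and large $i$, the $(K_i,\chi_i)$-eigenspace maps isomorphically to the Whittaker coinvariants. Extending the lattice to $k'$ gives the corresponding pairs $(K_i',\chi_i')$ for $G(k')$. These are $\beta$-stable, with $(K_i')^\beta=K_i$. Also $\chi'_i|_{K_i}=\chi_i^n$, because $\chi_i'$ is defined by $\be\circ{\rm Tr}$.

Let $P$ be a finite $\beta$-stable quotient of $K_i'$. The prime-to-$p$ part of any element of $P\beta$ is $P$-conjugate to $\beta$. Hence $(x,z)\mapsto xz\beta(x)^{-1}$ maps $P\times P^\beta$ onto $P$, with fibers of size $|P^\beta|$. So an integrable function on $K_i'$ which is invariant under twisted conjugation has the same mean on $K_i'$ as on $K_i$. With measures of mass one, for large $i$,
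\[
\Wh(D_\xi)=\int_{K_i'}D_\xi\,\overline{\chi_i'}=\int_{K_i}\Theta(z^n)\overline{\chi_i(z^n)}\,dz=\int_{K_i}\Theta\,\overline{\chi_i}=1.\qedhere
\]
\end{proof}

\subsection{Global Construction}
Let $\xi$ be good. List its irreducible constituents, with repetition, as $\phi_i[d_i]$, $1\le i\le r$. Put $e_i=0$ or $1$ according as the constituent lies in $\psi^+$ or $\psi^-$.

Fix a quadratic field $l_0/k$ not contained in $k'$. For each $i$, choose a sum $\phi_i^0$ of $\dim\phi_i$ conjugate self-dual characters of $l_0^\times$, of the same sign as $\phi_i$. Do this so that all the characters occurring in $\bigoplus_i\lambda^{e_i}\BC(\phi_i^0)$ are distinct. This is possible because $\BC$ is finite-to-one. Let $\xi^0$ be the good parameter obtained from $\xi$ on replacing $l$ by $l_0$ and $\phi_i$ by $\phi_i^0$.

\begin{lemma}\label{lem:glob}
Let $m,m'\ge1$. There are number fields $F,F',E$ as in the Introduction, places $v_1,\dots,v_m,u_1,\dots,u_{m'}$ of $F$, and a global parameter $\dot\xi$ with summands $\mu_i[d_i]$, such that:

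{\rm(i)} The local data are $(k,k',l,\xi)$ at each $v_j$, and $(k,k',l_0,\xi^0)$ at each $u_j$.

{\rm(ii)} $F'$ is totally real. Every other finite place either splits in $E$, or is prime to $2n$ and unramified in $F'$.

{\rm(iii)} The lift $\dot\psi'$ of $\dot\xi$ is discrete, with $r$ summands, each $\beta$-invariant.

{\rm(iv)} At each $u_j$, every member of the local packet of $\dot\psi'$ is invariant, and every character of $\cS_{\dot\psi'}$ comes from a member.

We may also arrange that at one further place $w_0$, inert in $E$ and split completely in $F'$, $\bigoplus_i\mu_{i,w_0}$ is a sum of distinct conjugate self-dual characters.
\end{lemma}
\begin{proof}
By Krasner's lemma, the Galois closure of $k'/\mathbb Q_p$ contains a dense totally real Galois number field. Intersecting it with $k'$ and $k$ gives a cyclic extension of degree $n$ with completion $k'/k$. Compose this with a totally real extension of large degree in which the given place splits completely. We obtain $F'/F$, with at least $m+m'$ places where the completion is $k'/k$. By weak approximation, choose a totally imaginary $E$ with the required completions at these places, and split at the other places which divide $2n$ or ramify in $F'$.

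Up to a twist by a fixed Hecke character, $\phi_i$ and $\phi_i^0$ are discrete series parameters of a unitary group. By \cite{Cl}, \cite{Sh}, there is a cuspidal representation of that group with prescribed discrete series components at finitely many inert places, and with very regular discrete series at infinity. By (B6) it has a parameter $\mu_i$. Regularity makes $\mu_i$ trivial on ${\rm SL}(2)$, so it has the prescribed local components. It is cuspidal since $\phi_i$ is irreducible. This gives (i) and (ii), and the statement about $w_0$.

If $\mu_i\cong\mu_i\chi_E$ with $\chi\ne1$, then $\BC(\phi_i^0)$ would contain a character twice. So the $\lambda^{e_i}\BC(\mu_i)$ are cuspidal. They are distinct at $u_1$, whence (iii).

At $u_j$ the parameter is co-tempered, multiplicity free, and has invariant constituents. By (B3) and (B4), its members correspond bijectively to the characters of the local group $\cS$. On this group $\beta$ acts trivially, and $\cS_{\dot\psi'}$ embeds in it. This gives (iv).
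\end{proof}

\subsection{Local Character Relations}
Let $a(\xi,\pi')$ be the coefficient of $\pi'$ in $D_\xi$, and let $\pi'_0$ be the base member of $\Pi_{\psi'}$.

\begin{proposition}\label{prop:ratio}
We have $a(\xi,\pi'_0)\ne0$. For an invariant irreducible $\pi'$, the ratio $a(\xi,\pi')/a(\xi,\pi'_0)$ is a root of unity if $\pi'\in\Pi_{\psi'}$, and is zero otherwise.
\end{proposition}
\begin{proof}
Suppose first that $\xi$ is good. Apply Lemma \ref{lem:glob} with $m=1$ and $m'=2$. The group $\cS_{\dot\psi'}$ has $K=2^{r-1}$ characters. For each of them, say $\eta$, choose a member $\pi_{j,\eta}$ at $u_j$ which gives $\eta$.

Let $M(\pi')$ be the $K\times K$ matrix whose $(\eta_1,\eta_2)$ entry is the coefficient in \eqref{eq:tf} of the representation which is $\pi'$ at $v_1$, is $\pi_{j,\eta_j}$ at $u_j$, and is the base member elsewhere. By (B2), (B3) and (B6), this representation occurs once in $R_{\dot\psi'}$ if
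\[
\pi'\in\Pi_{\psi'}\quad\text{and}\quad\eta_1\eta_2\la\cdot,\pi'\ra=\epsilon_{\dot\psi'},
\]
and otherwise it does not occur. Since $T_\beta^n=1$, the matrix $M(\pi')$ is monomial with $n$-th roots of unity as its nonzero entries when $\pi'\in\Pi_{\psi'}$. Otherwise it is zero.

By \eqref{eq:bar}, the right side of \eqref{eq:tf} collapses to $K$ products. They are indexed by descents $\dot\xi_1=\dot\xi,\dots,\dot\xi_K$. Therefore
\[
M(\pi')=B_1\,{\rm diag}\bigl(a(\dot\xi_{1,v_1},\pi'),\dots,a(\dot\xi_{K,v_1},\pi')\bigr)\,B_2,
\]
with square matrices $B_1,B_2$ independent of $\pi'$. As $M(\pi'_0)$ is invertible, so are $B_1$ and $B_2$, and all $a(\dot\xi_{i,v_1},\pi'_0)$ are nonzero. The ratio in the proposition is now an eigenvalue of $M(\pi')M(\pi'_0)^{-1}$. This matrix has finite order if $\pi'\in\Pi_{\psi'}$, and is zero otherwise.

For general $\xi$, use \eqref{eq:ind} with $\xi_0$ good. By (B2), each member of $\Pi_{\psi'}$ occurs once in $\pi_{\tau'}\rtimes\varrho$ for a unique member $\varrho$ of the smaller packet. If the member is invariant, so is $\varrho$. An operator of finite order on $\varrho$ induces one on each invariant summand, and the other summands contribute nothing to the twisted trace. The assertion follows.
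\end{proof}

\begin{proposition}\label{prop:one}
We have $a(\xi,\pi'_0)=1$.
\end{proposition}
\begin{proof}
Suppose first that $\xi$ is tempered. By Proposition \ref{prop:ratio} and (B3), $a(\xi,\pi'_0)=\Wh(D_\xi)$. By \eqref{eq:ind} we may assume that $\xi$ is good.

Apply Lemma \ref{lem:glob} with arbitrary $m,m'$. In \eqref{eq:tf}, apply $\Wh$ at the finite places, and take the coefficient of the base member at the real places. On the left, only the product of the generic members contributes. It occurs once and is globally generic, by (B6). As $T_\beta$ preserves the global Whittaker functional, the left side is $1$.

On the right, every place other than the $v_j$ and $u_j$ contributes $1$. This follows from Lemma \ref{lem:glob}(ii), Lemma \ref{lem:tame}, and the known cases of Section \ref{sec:red}. The descents are indexed by the subsets $I$ of $\{1,\dots,r\}$ to which the operation of Section \ref{sec:weak} is applied. Their components $\xi_I$ at $v_j$ and $\xi_I^0$ at $u_j$, and the constants $\iota_I>0$, do not depend on $m,m'$. Thus
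\[
\sum_I\iota_I\,\Wh(D_{\xi_I})^m\,\Wh(D_{\xi^0_I})^{m'}=1\qquad\text{for all }m,m'\ge1.
\]
The numbers $\Wh(\cdot)$ here are nonzero by Proposition \ref{prop:ratio}. Distinct characters of the semigroup of pairs $(m,m')$ are linearly independent, and positive coefficients cannot cancel. So all these numbers are $1$. Taking $I=\emptyset$ settles the tempered case.

For general $\xi$, expand $\Theta_\xi$ in stable standard characters as in (B3). By the tempered case and \eqref{eq:ind}, each term transfers to a combination of twisted standard characters with the same exponents. In the transfer of the leading term, $\pi_0'$ has coefficient $1$. The other terms have exponents of smaller length, so they do not involve $\pi'_0$.
\end{proof}

Propositions \ref{prop:ratio} and \ref{prop:one} prove Proposition A.

\subsection{Odd Degree}
Now let $n$ be odd, and $c=1$.

\begin{lemma}\label{lem:norm}
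If $\N\delta$ is regular semisimple, its $G(k')$-class meets $G(k)$ in exactly one conjugacy class. Moreover $\delta$ is twisted conjugate to an element of $T(k')$, for a maximal $k$-torus $T$, whose norm lies in that class.
\end{lemma}
\begin{proof}
By \cite{Ko1}, $\N\delta$ is stably conjugate to an element of $G(k)$. Let $T_1$ be the centralizer of that element. The class of $\N\delta$ is a $\beta$-invariant element of the kernel of $H^1(k',T_1)\to H^1(k',G)$. The groups $H^1(k,T_1)$, $H^1(k',T_1)$ and $H^1(k,G)=H^1(k,\Un(1))$ are killed by $2$. Since $n$ is odd, restriction identifies $H^1(k,T_1)$ with $H^1(k',T_1)^\beta$, and is injective on $H^1(k,G)$. This proves the first claim. After twisted conjugation we have $\N\delta\in G(k)$. Then $\beta(\N\delta)=\delta^{-1}(\N\delta)\delta$ shows that $\delta$ centralizes $\N\delta$.
\end{proof}

\begin{proof}[Proof of Proposition B]
By \eqref{eq:ind} and (B2), it suffices to prove the first assertion for good $\psi$. Globalize $(\psi,0)$ by Lemma \ref{lem:glob}, with $m=m'=1$ and with the place $w_0$. The descents are the decompositions $\dot\xi_s$, for $s\in\{\pm1\}^r$. Every decomposition of $\psi$ is the component $\xi_s$ of one of them at $v_1$.

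As in Lemma \ref{lem:glob}(iv), each character $\eta$ of $\{\pm1\}^r/\pm1$ comes from a member $\varrho$ of the packet of $G$ at $w_0$. Since $n$ is odd, the member $\varrho^{\otimes n}$ for $G'$ also gives $\eta$. By (B1) its coefficient in $D_{\dot\xi_{s,w_0}}$ is a nonzero constant times $\eta(s)$.

Take the coefficient in \eqref{eq:tf} of $\pi'$ at $v_1$, of $\varrho^{\otimes n}$ at $w_0$, and of the base members elsewhere. We find that
\[
\sum_s\iota(\dot\xi_s)\epsilon(\dot\xi_s)\,a(\xi_s,\pi')\,\eta(s)=0\quad\text{unless}\quad\eta=\epsilon_{\dot\psi'}\la\cdot,\pi'\ra.
\]
The summand is unchanged by $s\mapsto-s$, by \eqref{eq:bar} and Proposition \ref{prop:one}. So $\iota(\dot\xi_s)\epsilon(\dot\xi_s)a(\xi_s,\pi')$ is proportional to $\epsilon_{\dot\psi'}(s)\la s,\pi'\ra$. Dividing by the same relation for $\pi_0'$ gives $a(\xi_s,\pi')=\la s,\pi'\ra a(\xi_1,\pi')$, the first assertion.

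For any $\psi$, we now combine \eqref{eq:A}, \eqref{eq:near} and Lemma \ref{lem:norm} to get
\[
\sum_{\pi'}\la s_\psi s,\pi'\ra\Theta_{\pi',A_\psi}(\delta)=\sum_\pi\la s_\psi s,\pi\ra\Theta_\pi(\mathcal N\delta)\qquad(s\in\cS_\psi).
\]
Fourier inversion on $\cS_\psi$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition C]
Restriction matches the $X$-orbits of irreducible representations of $L_l$ with the $\beta$-orbits of irreducible representations of $L_{lk'}$. The involution $*$ inverts the characters $\chi_E$ and commutes with $\beta$. As $n$ is odd, a $*$-stable $X$-orbit has exactly one fixed point, while a $*$-stable $\beta$-orbit is fixed pointwise. The signs agree, by restriction of the form. So $\BC$ is a bijection from the square-integrable parameters $\phi$ of $G$ to the invariant square-integrable parameters $\phi'$ of $G'$.

The centralizer of $\phi'$ is a product of groups $\{\pm1\}$, permuted by $\beta$ in orbits of odd size. The centralizer of $\phi$ is the fixed subgroup. Hence the invariant characters of $\cS_{\phi'}$ restrict bijectively to the characters of $\cS_\phi$. By (B3), each sum in Proposition B then has exactly one term.
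\end{proof}

\section{Global Classification}

\subsection{Root Numbers}
For any sign-valued function $Q$ of parameters, and $s$ defined by $\psi=\psi^+\oplus\psi^-$, put
\[
\partial Q(\psi)(s)=Q(\psi)Q(\psi^+)Q(\psi^-).
\]
Let $l/k$ be a quadratic extension of local fields, and $\be_l$ a nontrivial character of $l/k$. We write $\epsilon(W)=\epsilon(\frac12,W,\be_l)$. By \cite[Sec.\ 5]{GGP}, $\epsilon(W)=\pm1$ if $W\cong W^*$, and $\epsilon(W\oplus W^*)=1$ always.

For $l=\CC$, put $\chi_t(z)=(z/\bar z)^t$. For $t\in\frac12+\mathbb Z$ we have $\epsilon(\chi_t)=\pm{\rm sgn}(t)$, and inverting $\be_l$ changes the sign. We choose $\be_l$ so that $\epsilon(\chi_t)={\rm sgn}(t)$.

For $\psi=\bigoplus_d\phi_d[d]$, define
\[
\cE(\psi)=\prod_{d\text{ odd},\ d'\text{ even}}\epsilon(\phi_d\otimes\phi_{d'}^\vee)^{\min(d,d')},\qquad\varepsilon_\psi=\partial\cE(\psi).
\]
Only the good constituents matter, and $\cE$ is a product of signs over pairs of them. It follows that $\varepsilon_\psi$ is a character of $\cS_\psi$.

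\begin{lemma}\label{lem:padic}
Let $k$ be $p$-adic. Some member of $\Pi_\psi$ with character $\varepsilon_\psi$ has an irreducible constituent canonically determined by $\psi$, $\be_l$ and the Whittaker datum.
\end{lemma}
\begin{proof}
Write the good part of $\psi$ as $\bigoplus_i\rho_i[a_i][b_i]$, where $\rho_i$ is an irreducible representation of $W_l$, and the second ${\rm SL}(2)$ is Arthur's. Put
\begin{equation}\label{eq:z}
\psi^\red=\bigoplus_{a_i\text{ odd}}\rho_i[1][b_i],\qquad
z(\psi)=\prod_{\substack{i<j,\ \rho_i\cong\rho_j\\ a_i\not\equiv a_j\ (2)}}(-1)^{\min(a_i,a_j)\min(b_i,b_j)}.
\end{equation}
For $W=\rho_i\otimes\rho_j^\vee$ we have $\epsilon(W[a])=\epsilon(W)^a\det(-{\rm Fr}\,|\,W^I)^{a-1}$. The eigenvalues of Frobenius on the inertia invariants $W^I$ are distinct and stable under inversion. So the determinant is $-1$ if $\rho_i\cong\rho_j$, and $1$ otherwise. If $\rho_i\cong\rho_j$, then $a_i+b_i\equiv a_j+b_j\bmod 2$. Since $[a_i]\otimes[a_j]$ has $\min(a_i,a_j)$ constituents, we obtain
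\[
\cE(\psi)=z(\psi)\,\cE(\psi^\red).
\]

Let $\zeta$ be the duality sign of (B4). By Lemma \ref{lem:sign}, $\partial(\zeta\cE)(\psi)$ is the pullback of the character $\eta=\partial(\zeta\cE)(\psi^\red)$ of $\cS_{\psi^\red}$.

Let $\hat\psi$ be $\psi$ with the two copies of ${\rm SL}(2)$ interchanged. The good tempered part of the Langlands parameter $\phi_{\hat\psi}$ is $\widehat{\psi^\red}$. So $\cS_{\phi_{\hat\psi}}=\cS_{\psi^\red}$, and the $L$-packet of $\phi_{\hat\psi}$ has a unique member with character $\eta$. By (B3) and (B4), its Aubert dual occurs in $\Pi_\psi$ with character $\eta\cdot\partial\zeta(\psi)=\varepsilon_\psi$.
\end{proof}

The next proof uses signed diagrams of the kind studied by Trapa \cite{Tr}.

\begin{lemma}\label{lem:real}
If $k=\mathbb R$, some member of $\Pi_\psi$ has character $\varepsilon_\psi$.
\end{lemma}
\begin{proof}
By (B2) we may assume that $\psi=\bigoplus_{i=1}^r\chi_{t_i}[d_i]$ is good, with $t_1\ge\dots\ge t_r$. The Whittaker data are conjugate under the adjoint group, so we may use the one in (B5). Let $o(h)$ and $o'(h)$ be the numbers of odd and of even $d_j$ less than $h$. The definition of $\varepsilon_\psi$ gives, on the $i$-th generator,
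\begin{equation}\label{eq:realeps}
\varepsilon_\psi(i)=\prod_{j<i,\ d_j\not\equiv d_i\,(2)}(-1)^{\min(d_i,d_j)}\times\begin{cases}1&d_i\text{ odd},\\(-1)^{o(d_i)}&d_i\text{ even}.\end{cases}
\end{equation}

Form a diagram with a box $(i,h)$ in column $i$ and row $h$ for $1\le h\le d_i$. Fill row $h$ with alternating signs, starting with $x_h=(-1)^{h-1+o(h)}$. Let $p_i$ and $q_i$ be the numbers of signs $+$ and $-$ in column $i$.

{\it The character.} We have $o(1)=0$ and $o(2h)=o(2h+1)$. So $\prod_{h\le d}x_h$ equals $(-1)^{d(d-1)/2}$ for odd $d$, and $(-1)^{d(d-1)/2+o(d)}$ for even $d$. Also
\[
(-1)^{q_i}=\prod_{h\le d_i}x_h\prod_{j<i}(-1)^{\min(d_i,d_j)}.
\]
Modulo $2$, $d_id_j+\min(d_i,d_j)$ is $0$ if $d_i\equiv d_j$, and is $\min(d_i,d_j)$ otherwise. Hence the character in (B5) is \eqref{eq:realeps}.

{\it The signature.} Row $h$ has $n_h=r-o(h)-o'(h)$ boxes. For an odd $L>\max d_i$,
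\[
2\sum_i(p_i-q_i)=\sum_{h\le L}x_h-\sum_{h\le L}x_h(-1)^{n_h}.
\]
In the first sum, rows $2h$ and $2h+1$ cancel, leaving $x_1=1$. In the second, rows $2h-1$ and $2h$ cancel because $o'(2h-1)=o'(2h)$, leaving $x_L=(-1)^N$. So the signature is $(\lceil N/2\rceil,\lfloor N/2\rfloor)$, that of the quasisplit group.

{\it Nonvanishing.} Take the boxes as a basis of the Hermitian space, so that $\mathfrak q=\mathfrak l+\mathfrak u$ stabilizes the flag defined by the columns. Let $Y$ send each box to the preceding box of its row, and the first box to $0$. Since signs alternate, $Y\in\mathfrak u\cap\mathfrak p$. Its Jordan type $(n_h)$ is the transpose of $(d_i)$, so $Y$ is a Richardson element of $\mathfrak u$. The moment map of the cotangent bundle of the partial flag variety is therefore finite over a neighborhood of $Y$.

Our module $A_{\mathfrak q}$ is the space of sections of a twisted $\mathcal D$-module $\mathcal M$, the direct image of a line bundle on a closed $K$-orbit (\cite{HMSW}, \cite{Ki}). For the natural good filtration, ${\rm gr}\,\mathcal M$ is a line bundle on the conormal bundle of the orbit, whose image under the moment map contains $Y$. Localize the spectral sequence $H^*({\rm gr}\,\mathcal M)\Rightarrow{\rm gr}\,H^*(\mathcal M)$ at $Y$. By finiteness, the higher cohomology vanishes there and $H^0$ does not. So $A_{\mathfrak q}\ne0$.
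\end{proof}

\subsection{Invariant Automorphic Members}

\begin{proposition}\label{prop:exist}
Let $F'/F$ be any Galois extension of number fields with $E\not\subset F'$. The packet of a $\Gal(F'/F)$-invariant discrete parameter $\psi'$ of $\Un(N,E'/F')$ contains a $\Gal(F'/F)$-invariant irreducible discrete spectrum representation.
\end{proposition}
\begin{proof}
Choose a nontrivial character of $\mathbb A_E/(E+\mathbb A_F)$. After scaling by an element of $F^\times$, it satisfies our convention at every real place which is nonsplit in $E$. Compose it with ${\rm Tr}_{E'/E}$. The result is Galois-invariant, and defines $\varepsilon_{\psi'_w}$ at every place $w$ of $F'$ nonsplit in $E'$. At a split place the two local root numbers have product $1$, and we put $\varepsilon_{\psi'_w}=1$. Almost all $\varepsilon_{\psi_w'}$ are trivial, and by (B6)
\[
\prod_w\varepsilon_{\psi'_w}=\epsilon_{\psi'}\quad\text{on }\cS_{\psi'}.
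\]

Choose $\pi'_w$ as follows. If $\varepsilon_{\psi'_w}=1$, take the base member. At the other finite places, take the representation of Lemma \ref{lem:padic}. These choices are canonical, so they are Galois-equivariant. The remaining places are real, and $\Gal(F'/F)$ permutes them freely. In each orbit, choose at one place an irreducible constituent of the member given by Lemma \ref{lem:real}, and transport it to the other places.

Then $\otimes_w\pi'_w$ is invariant and has character $\epsilon_{\psi'}$. By (B6) it occurs in the discrete spectrum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (B6) and the case $F'=F$ of Proposition \ref{prop:exist}, a packet of $G$, $H$ or $G'$ is discrete spectrum exactly when its parameter is discrete.

Proposition \ref{prop:weak}(i) gives the weak lift, which is unique by strong multiplicity one. By (B7), the relation \eqref{eq:lift} holds at every place. So (i) follows from Proposition A and \eqref{eq:ind}.

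A $\beta$-invariant packet has $\beta$-invariant Satake parameters, hence a $\beta$-invariant parameter. For discrete parameters the converse is Proposition \ref{prop:exist}. Parts (ii) and (iii) now follow from Proposition \ref{prop:weak}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:odd}]
We may assume $F'\ne F$. By the Feit--Thompson theorem there is a nontrivial cyclic subextension $F_1/F$. By induction, base change is a bijection from the discrete parameters over $F_1$ to the $\Gal(F'/F_1)$-invariant ones over $F'$. It is determined by Satake parameters, so it commutes with $\Gal(F'/F)$. Apply Proposition \ref{prop:weak}(iii) to $F_1/F$, and then Proposition \ref{prop:exist}.
\end{proof}

\appendix
\section{The Duality Sign}

Let $l/k$ be a quadratic extension of $p$-adic fields. We use the notation of \eqref{eq:z}, (B4) and (B8). For symplectic and orthogonal groups, signs of the same nature are computed in \cite{MW2} and \cite{Xu}. The tempered case is in \cite{AGIKMS}.

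\begin{lemma}\label{lem:sign}
The function $Q(\psi)=\zeta(\psi)z(\psi)\zeta(\psi^\red)$ satisfies $Q(\psi_1\oplus\psi_2)=Q(\psi_1)Q(\psi_2)$.
\end{lemma}
\begin{proof}
Duality commutes with induction. So adding $\tau\oplus\tau^*$ to $\psi$ multiplies $\zeta$ by $(-1)^t$, where $t$ is the number of cuspidal factors of $\pi_\tau$. This reduces the lemma to good $\psi$. It also shows that adding two copies of a good constituent does not change $Q$.

We prove that $Q(\psi)$ is the product of its values on the constituents, by induction on the dimension. We may assume that $\psi$ is multiplicity free. If all $a_i=1$, then $Q(\psi)=1$. Otherwise write $\psi=\psi_1\oplus\psi_2$, where $\psi_1=\rho[a][b]$ has the largest $a$. Put $\psi_1^\flat=\rho[a-2][b]$ and $\psi^\flat=\psi_1^\flat\oplus\psi_2$. It suffices to show that
\begin{equation}\label{eq:goal}
Q(\psi)Q(\psi^\flat)=Q(\psi_1)Q(\psi_1^\flat).
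\end{equation}

{\it Step 1.} Put $A=\frac{a+b}2-1$ and $B=\frac{a-b}2$. Let $\tau$ be the irreducible subrepresentation of $\rho|\cdot|^B\times\dots\times\rho|\cdot|^A$. Let $I=\tau\times\pi_{\psi^\flat}\times\tau^*$, with the operator $\sigma_I$ induced by $\sigma_{\psi^\flat}$.

Since $a$ is maximal, $\hat\tau\times\pi_{\hat\psi^\flat}\times\hat\tau^*$ is a quotient of the standard module of $\pi_{\hat\psi}$. So it contains $\pi_{\hat\psi}$ once, with the normalized operator. By duality $I$ contains $\pi_\psi$ once. If $\sigma_I$ acts there as $e(\psi)\sigma_\psi$, then
\[
\zeta(\psi)=(-1)^b\,e(\psi)\,\zeta(\psi^\flat).
\]
The same holds for $\psi_1$. Since $\psi^\red=(\psi^\flat)^\red$, the equality \eqref{eq:goal} becomes
\begin{equation}\label{eq:e}
e(\psi)e(\psi_1)=z(\psi)z(\psi^\flat)=\prod_{\rho_j\cong\rho,\ a_j=a-1}(-1)^{\min(b,b_j)}.
\end{equation}

{\it Step 2.} Write $\pi_1,\pi_1^\flat,\pi_2$ for the representations attached to $\psi_1,\psi_1^\flat,\psi_2$, and put $\pi_{2,s}=\pi_2|\cdot|^s$. Let $J(U,U'):U\times U'\to U'\times U$ be the standard intertwining operator, and put
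\[
\Gamma(U,U')=\gamma(0,U\times U'^\vee)J(U,U').
\]
These operators are multiplicative in each variable and compatible with subrepresentations. They satisfy $\Gamma(U',U)\Gamma(U,U')=1$, and $\sigma$ carries $\Gamma(U,U')$ to $\Gamma(U'^*,U^*)$.

Use the embedding $\pi_1\subset\tau\times\pi_1^\flat\times\tau^*$ to define, by restriction,
\begin{align*}
\Phi(s)=\Gamma(\tau^*,\pi_{2,s})&:\ \pi_1\times\pi_{2,s}\to\tau\times\pi_1^\flat\times\pi_{2,s}\times\tau^*,\\
\Psi(s)=\Gamma(\pi_{2,s},\tau)&:\ \pi_{2,s}\times\pi_1\to\tau\times\pi_{2,s}\times\pi_1^\flat\times\tau^*.
\end{align*}
Let $\vartheta$ denote the maps which reverse the order of the factors, induced by $\sigma$ and the normalized operators on $\pi_1,\pi_1^\flat,\pi_2$. The properties of $\Gamma$ give
\[
\Phi(s)\Gamma(\pi_{2,s},\pi_1)=\Gamma(\pi_{2,s},\pi_1^\flat)\Psi(s),\qquad
\vartheta\,\Phi(s)=e(\psi_1)\Psi(-s)\,\vartheta.
\]
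Let $m$ and $m^\flat$ be the orders of the poles at $s=1$ of $L(s,\pi_1\times\pi_2^\vee)$ and $L(s,\pi_1^\flat\times\pi_2^\vee)$. By (B8),
\[
\sigma_\psi=(-1)^m\Gamma(\pi_2,\pi_1)\vartheta,\qquad\sigma_I=(-1)^{m^\flat}\Gamma(\pi_2,\pi_1^\flat)\vartheta.
\]
Let $h$ be the order of $\Phi$ at $s=0$. Its leading coefficient embeds $\pi_\psi$ in $I$. Comparing leading coefficients in these identities gives
\begin{equation}\label{eq:hmm}
e(\psi)e(\psi_1)=(-1)^{h+m+m^\flat}.
\end{equation}

{\it Step 3.} We claim that $h$ is the order of $\gamma(-s,\tau^*\times\pi_2^\vee)$ at $0$.

First, $J(\tau^*,\pi_{2,s})$ is holomorphic at $0$. It is enough to check this for the Speh representation $U$ of one constituent $\rho_j[a_j][b_j]$ of $\psi_2$. Define $A_j,B_j$ like $A,B$. A pole requires that a nonopen cell in the geometric lemma for $\tau^*\times U$ contribute a term with the cuspidal support of $U\otimes\tau^*$ (\cite[IV.1]{Wa}). Then a nontrivial left factor of a Jacquet module of $\tau^*$, and a right factor of one of $U$, have the same cuspidal support. The former contains $\rho|\cdot|^{-A}$, and the latter contains $\rho_j|\cdot|^{-B_j}$ (\cite{KL}). The exponents of $\tau^*$ lie in $[-A,-B]$, and those of $U$ in $[-A_j,A_j]$. Hence $\rho_j\cong\rho$, $A_j\ge A$ and $B_j\ge B$. As $a_j=A_j+B_j+1\le a$, the constituent equals $\psi_1$, which is excluded.

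Second, the restriction of $J(\tau^*,\pi_{2,s})$ to $\pi_1\times\pi_{2,s}$ is nonzero at $s=0$. Take a section supported in the open cell. Let its restriction to the opposite unipotent radical be the characteristic function of a compact open subgroup, times a vector of $\pi_1\subset\tau\times\pi_1^\flat\times\tau^*$ which is nonzero at the identity. At the Weyl element, the intertwining integral runs over a subgroup of that radical. Its value is nonzero and independent of $s$. This proves the claim.

{\it Step 4.} Only constituents with $\rho_j\cong\rho$ contribute to $h$, $m$ and $m^\flat$. Fix one, and let $w(x)$ be the multiplicity of the weight $2x$ in $[b]\otimes[b_j]$. On the real line, $\gamma(x,\rho\times\rho^\vee)$ has only a simple zero at $0$ and a simple pole at $1$. Summing over cuspidal supports, the sum telescopes, and the contribution to $h$ is
\[
w\Bigl(\frac{a-a_j}2\Bigr)-w\Bigl(\frac{a+a_j}2\Bigr).
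\]
By the Clebsch--Gordan rule, the contribution to $m$ is $\sum w(x)$, taken over $|a-a_j|/2<x\le(a+a_j)/2$. The contribution to $m^\flat$ is the same sum with $a-2$ in place of $a$. Modulo $2$, the total is
\[
0\ \text{ if }a_j\le a-2,\qquad w(\tfrac12)\ \text{ if }a_j=a-1,\qquad w(0)-w(1)\ \text{ if }a_j=a.
\]
In the second case $w(\frac12)=\min(b,b_j)$. In the third, $w(0)=w(1)$ because $b_j\ne b$. Thus \eqref{eq:hmm} gives \eqref{eq:e}.
\end{proof}

\section{Selected Results on Packets}\label{app:B}

The local objects below are characterized by character identities. They are therefore compatible with isomorphisms of local fields which preserve the Whittaker datum. We write $\pi_\psi$ for the representation of $\GL(N,l)$ attached to $\psi$, and $\sigma_\psi$ for its Whittaker-normalized $\sigma$-intertwining operator. The element $s_\psi$ is the image of $-1$ in the Arthur ${\rm SL}(2)$.

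\smallskip\noindent{\bf(B1)} (\cite[Thms.\ 2.5.1, 3.2.1]{Mok}.) The character $\Theta_\psi=\sum_{\pi\in\Pi_\psi}\la s_\psi,\pi\ra\Theta_\pi$ is stable. For $\xi=(\psi^+,\psi^-)$, the transfer of $\Theta_\xi$ to $G$ is $\sum_{\pi\in\Pi_\psi}\la s_\psi s,\pi\ra\Theta_\pi$. For each elliptic $\sigma$-twisted endoscopic group of $\GL(N,l)$, the stable character of a parameter with image $\psi$ transfers to the twisted character of $(\pi_\psi,\sigma_\psi)$.

\smallskip\noindent{\bf(B2)} Packets are multiplicity free (\cite{Moe}, \cite{MR}). If $\psi=\psi_0\oplus\tau\oplus\tau^*$, the sum of the members of $\Pi_\psi$ is $\bigoplus_{\varrho\in\Pi_{\psi_0}}\pi_\tau\rtimes\varrho$. The character of a summand of $\pi_\tau\rtimes\varrho$ extends that of $\varrho$ (\cite[Sec.\ 3.4]{Mok}).

\smallskip\noindent{\bf(B3)} (\cite[Thm.\ 2.5.1, Secs.\ 8.4, 9.2]{Mok}, \cite{At}.) Over a $p$-adic field, the members of an $L$-packet correspond bijectively to the characters of $\cS_\phi$. The square-integrable packets are those of the good multiplicity-free tempered parameters. In a tempered packet, the member with trivial character is the unique generic one.

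Let $\phi_\psi$ be the Langlands parameter attached to $\psi$. Each member of its $L$-packet occurs once in $\Pi_\psi$, with its character pulled back by $\cS_\psi\to\cS_{\phi_\psi}$. The base member is the one with trivial character. The character $\Theta_\psi$ is the stable standard character of $\phi_\psi$, plus a combination of stable standard characters whose exponents have smaller Euclidean length.

\smallskip\noindent{\bf(B4)} (\cite[Sec.\ 4]{AGIKMS}.) Let $k$ be $p$-adic. Twisted Aubert duality is an involution which commutes with induction and permutes the irreducible twisted characters up to sign. It sends $(\pi_\psi,\sigma_\psi)$ to a sign $\zeta(\psi)$ times $(\pi_{\hat\psi},\sigma_{\hat\psi})$. Aubert duality $\pi\mapsto\hat\pi$ maps $\Pi_\psi$ onto $\Pi_{\hat\psi}$, and $\la\cdot,\hat\pi\ra=\la\cdot,\pi\ra\,\partial\zeta(\psi)$. One calls $\psi$ co-tempered if $\hat\psi$ is tempered.

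\smallskip\noindent{\bf(B5)} (\cite{MR}.) Let $k=\mathbb R$, and let $\psi=\bigoplus_i\chi_{t_i}[d_i]$ be good, with $t_1\ge t_2\ge\cdots$. Each sequence $(p_i,q_i)$ with $p_i+q_i=d_i$ and sum $(\lceil N/2\rceil,\lfloor N/2\rfloor)$ defines a module $A_{\mathfrak q}$, cohomologically induced in the weakly fair range from a character of $\prod_i\Un(p_i,q_i)$. The nonzero ones form $\Pi_\psi$. For a suitable Whittaker datum, the character of such a member on the $i$-th generator is
\[
(-1)^{d_i(d_1+\dots+d_{i-1})+q_i+d_i(d_i-1)/2}.
\]

\smallskip\noindent{\bf(B6)} (\cite[Thms.\ 2.5.2, 5.1.2, Sec.\ 9.2]{Mok}.) The discrete spectrum is the sum, over discrete $\psi=\boxplus_i\,\mu_i[d_i]$, of the members of the global packet with $\prod_v\la\cdot,\pi_v\ra=\epsilon_\psi$. Here
\[
\epsilon_\psi(s)=\prod_{i\in\psi^+,\ j\in\psi^-,\ d_i\not\equiv d_j\,(2)}\epsilon(\tfrac12,\mu_i\times\mu_j^\vee)^{\min(d_i,d_j)}.
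\]
The discrete part of the stable trace formula is a sum over parameters, and a discrete $\psi$ contributes $|\cS_\psi|^{-1}\epsilon_\psi(s_\psi)\prod_v\Theta_{\psi_v}$. If all $d_i=1$, the product of the generic members is globally generic.

\smallskip\noindent{\bf(B7)} (\cite{AC}, \cite{He}, \cite{BH}.) Base change matches the $X$-orbits of unitary cuspidal representations over $E$ bijectively with the $\beta$-orbits of such representations over $E'$. An orbit whose stabilizer in $X$ has order $t$ goes to the sum of an orbit of size $t$. Base change is compatible with restriction of parameters at every place. Locally, the Shintani identity holds for every irreducible unitary representation of $\GL(N)$, with the Whittaker-normalized operator.

For a unitary cuspidal $\mu$, the partial function $L(s,\mu,{\rm As}^\pm)$ is nonzero at $s=1$ and has at most a simple pole there. The pole occurs exactly when $\mu$ is conjugate self-dual of sign $\pm1$ (see \cite[Sec.\ 2.5]{Mok}).

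\smallskip\noindent{\bf(B8)} (The second main theorem of \cite{AGIKMS}.) Let $\psi=\psi_1\oplus\psi_2$ with $\psi_1,\psi_2$ conjugate self-dual. Then $\sigma_\psi=R\circ\vartheta$, where $R:\pi_2\times\pi_1\to\pi_1\times\pi_2$ is the normalized intertwining operator. In the notation of Appendix A, $R$ is the value at $s=0$ of the holomorphic family
\[
\frac{L(1+s,\pi_1\times\pi_2^\vee)}{L(1-s,\pi_1\times\pi_2^\vee)}\ \Gamma(\pi_{2,s},\pi_1).
\]

\end{document}
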